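\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dC}{\mathbb{C}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Nilpotent orbits of TERP-structures\\ via ordinary differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
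Hertling and Sevenheck proved that every mixed TERP-structure induces a
nilpotent orbit, and that the converse holds in the regular singular case.
We give an elementary proof of both statements. It rests on a differential
inequality for the pole part of the connection and on a criterion for
polarized pureness which follows from Cauchy's integral formula. No result on
harmonic bundles or on degenerations of Hodge structures is used. The
classical correspondence of Cattani, Kaplan and Schmid is proved along the way.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification.} 14D07, 32G20, 34M40.\\
Keywords: TERP-structures, nilpotent orbits, mixed Hodge structures,
$tt^*$ equations, Stokes structures.}}

\tableofcontents

\section{Introduction}\label{c1}

This paper is concerned with the rescaling of TERP-structures. These objects
go back to Cecotti and Vafa \cite{CV} and were axiomatized by Hertling
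\cite{He}. A TERP-structure is a holomorphic vector bundle $H$ on $\dC$ with a
meromorphic connection, a flat real structure and a pairing. The real
structure extends $H$ to a bundle on $\dP^1$. One calls $H$ polarized pure if
this bundle is trivial and a natural hermitian form on its sections is
positive definite. If the pull-back of $H$ by $z\mapsto rz$ is polarized pure
for all small $r$, then $H$ is said to induce a nilpotent orbit.

Being mixed, on the other hand, is a condition on the local data at the pole.
The formal decomposition has to be unramified, the Stokes structure has to be
real, and the regular singular pieces have to induce polarized mixed Hodge
structures (PMHS). The precise definitions are \ref{defTERP}, \ref{defPMHS} and
\ref{defMixed} below. Our aim is a simple proof of the main result of
\cite{HS}.

\begin{theorem}[Hertling and Sevenheck, {\cite[theorem 9.3]{HS}}]\label{main}
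\
\begin{enumerate}
\item A regular singular TERP-structure is mixed if and only if it induces a
nilpotent orbit.
\item Every mixed TERP-structure induces a nilpotent orbit.
\end{enumerate}
\end{theorem}

The original proof has three parts. The implication $\Rightarrow$ in 1.\ is
\cite[theorem 7.20]{He}, which depends on the correspondence between PMHS and
nilpotent orbits of Hodge structures \cite{Sch}\cite{CKS}\cite{CK}. The
implication $\Leftarrow$ is deduced from Mochizuki's limit mixed twistor
structure of a tame harmonic bundle \cite{Mo1}. Part 2.\ is reduced to a
Riemann boundary value problem, as in Dubrovin's work on the semi-simple case
\cite{Du}. Later Mochizuki \cite{Mo2} studied these orbits by means of wild
harmonic bundles. He also obtained the converse of 2., which had been
conjectured in \cite{HS}. That converse is not part of theorem \ref{main} and
is not considered here.

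None of these results enters the proof below. We work with frames of $H$ on
the disc $|z|\le r$ which are orthonormal on its boundary. There are two main
points. First, a frame which is only almost holomorphic and almost orthonormal
already implies polarized pureness (lemma \ref{criterion}). This is an a priori
estimate, so there is no boundary value problem to solve. Second, along a
regular singular nilpotent orbit the pole part $U$, written in orthonormal
frames, satisfies
$$
\frac{d^2}{dt^2}\|U\|^2\ \ge\ c\,\|U\|^4,\qquad t=-\log r .
$$
Hence $U=O(1/t)$, and the orthonormal frames grow at most like a power of $t$
(proposition \ref{growth}). Errors which are exponentially small in $t$ are
therefore harmless. This applies to the higher order terms of a regular
singular lattice (chapter \ref{c5}) and to real Stokes factors (chapter
\ref{c6}). Once both are discarded, the theorem becomes a statement about one
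filtered vector space (chapter \ref{c4}). That statement is a hermitian version
of the classical correspondence. We prove it first, in chapter \ref{c2}, using
that the Hodge metric is a rational function of $t$.

Several ideas are borrowed. The bound on $U$ is a radial form of Simpson's main
estimate \cite{Si}, and the equations behind it are the $tt^*$ equations of
\cite{CV}. The comparison of a lattice with its principal parts and the
identity \eqref{gamma} come from \cite[chapter 7]{He}. The exponential factor
in chapter \ref{c6} and the decay of the Stokes factors are taken from
\cite{Du} and \cite[chapter 9]{HS}. Lemma \ref{criterion} is close in spirit to
the approximation of twistor structures by $C^\infty$-maps in \cite{Mo2}; a
related perturbation argument is in \cite{Ir}. Chapter \ref{c2} combines
Schmid's differential equations \cite{Sch} with the rescaling by the growth of
the Hodge norm used by Sabbah and Schnell \cite{SS}. Here rationality takes the
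place of their norm estimates.

We use without proof the Riemann--Roch theorem on $\dP^1$, the representation
theory of $\mathfrak{sl}_2$, the smooth dependence of Birkhoff factors on
parameters, and the local theory of meromorphic connections which is needed to
define mixed TERP-structures.

\bigskip\noindent
\textbf{Notations:} Hermitian forms are linear in the first argument. A star
denotes the adjoint for a positive definite form, and $\|A\|^2=\tr(AA^*)$. A
dot means $d/dt$. Filtrations are finite and exhaustive. The letters $c$ and
$C$ stand for positive constants which do not depend on $r$, $t$ or $z$ and may
change from line to line. We write $\cH_0$ for the module of germs at $0$ of
holomorphic sections of $H$, and $\pi_r(z)=rz$.

\section{Nilpotent orbits of polarized filtrations}\label{c2}

This chapter contains the linear algebra. We fix a finite-dimensional complex
vector space $V$, a nondegenerate hermitian form $q$, a nilpotent
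$q$-selfadjoint endomorphism $\nu$ and a decreasing filtration $F$ with
$\nu F^p\subset F^{p-1}$.

\begin{definition}
The form $q$ polarizes $F$ if there is a $q$-orthogonal decomposition
$V=\bigoplus V^p$ with $F^p=V^p\oplus F^{p+1}$ such that $(-1)^pq$ is positive
definite on $V^p$. The form $h=\bigoplus(-1)^pq|_{V^p}$ is the Hodge metric.
\end{definition}

The space $V^p$ is then the orthogonal complement of $F^{p+1}$ in $F^p$, both
for $q$ and for $h$. The condition says that each $q|_{F^p}$ is nondegenerate
with a prescribed signature, so it is open in $(q,F)$. An operator has degree
$d$ if it maps each $V^p$ to $V^{p+d}$. Its $q$-adjoint is then $(-1)^d$ times
its $h$-adjoint.

Call an increasing filtration $W$ \emph{admissible} if $\nu W_k\subset W_{k-2}$
and $q(W_k,W_l)=0$ for $k+l<0$. Then $V_\gr=\bigoplus\Gr^W_k$ carries an
induced filtration $F_\gr$, an operator $\nu_\gr:\Gr_k^W\to\Gr^W_{k-2}$, and a
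form $q_\gr$ which pairs $\Gr^W_k$ with $\Gr^W_{-k}$. Identify $V$ with $V_\gr$
by a splitting of $W$, and let $Y$ act by $k$ on $\Gr_k^W$. For $t\to\infty$ we
have $t^{Y/2}F\to F_\gr$ and $t^{Y/2}(t\nu)t^{-Y/2}\to\nu_\gr$, and thus
\begin{equation}\label{limit}
q(t^{-Y/2}\,\cdot\,,t^{-Y/2}\,\cdot\,)\longrightarrow q_\gr,
\qquad
t^{Y/2}e^{t\nu}F\longrightarrow e^{\nu_\gr}F_\gr .
\end{equation}
The weight filtration of $\nu$ is the unique $W$ such that
$\nu W_k\subset W_{k-2}$ and $\nu_\gr^k:\Gr^W_k\to\Gr^W_{-k}$ is bijective for
$k\ge0$. It is admissible, because $k\mapsto W_{-k-1}^\perp$ has the same two
properties.

\begin{definition}
A string of type $(k,p)$ is a subspace of $V_\gr$ with a basis
$v,\nu_\gr v,\dots,\nu_\gr^kv$ such that
$$
v\in\Gr_k^W,\qquad \nu_\gr^{k+1}v=0,\qquad (-1)^pq_\gr(\nu_\gr^kv,v)>0 .
$$
We give $\nu_\gr^jv$ the level $p-j$. We call $V_\gr$ a sum of strings if it is
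a $q_\gr$-orthogonal direct sum of strings, and each $F^p_\gr$ is spanned by
the basis vectors of level at least $p$.
\end{definition}

\begin{theorem}\label{linear}
The form $q$ polarizes $e^{t\nu}F$ for all large real $t$ if and only if
$V_\gr$, formed with the weight filtration of $\nu$, is a sum of strings.
\end{theorem}

\begin{proof}
$\Leftarrow$: By \eqref{limit} and openness it is enough to see that $q_\gr$
polarizes $e^{\nu_\gr}F_\gr$ on each string. A string is determined up to
isomorphism by its type, and replacing $p$ by $p+1$ only shifts the filtration
and changes the sign of the form. So let $p=0$. For $k=1$ take
$V^0=\dC(v+\nu_\gr v)$ and $V^{-1}=\dC(v-\nu_\gr v)$. The string of type
$(k,0)$ is the $k$-th symmetric power of this one.

$\Rightarrow$: We proceed in three steps.

\medskip\noindent
\textbf{(I) The norm of $\nu$.}
Let $V=\bigoplus V_t^p$ and $h_t$ belong to $F_t=e^{t\nu}F$, and let $\Lambda$
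act by $p$ on $V^p_t$. Both $\Lambda$ and $h_t$ are rational functions of $t$,
as they are given by orthogonal projections. Norms and adjoints in this step
refer to $h_t$. Since $\nu$ is $q$-selfadjoint and
$\nu F_t^p\subset F_t^{p-1}$, we can write
$$
\nu=A+B-A^*,\qquad \deg A=-1,\qquad \deg B=0,\qquad B=B^* .
$$
From $\tr\nu^2=0$ we get $\|B\|^2=2\|A\|^2$, so $\|\nu\|=2\|A\|$. The operator
$X=A+A^*$ is $q$-skew, and $\nu-X$ preserves $F_t$. So the solution of
$\dot g=Xg$, $g(t_0)=1$, preserves $q$ and maps $F_{t_0}$ to $F_t$. This gives
\begin{equation}\label{flow}
\dot\Lambda=[X,\Lambda]=A-A^*,\qquad \dot h_t(a,b)=-2h_t(Xa,b).
\end{equation}
The rational function $\varphi=\tr(\Lambda\nu)$ therefore satisfies
$\dot\varphi=-2\|A\|^2=-\frac12\|\nu\|^2$. As $\|\Lambda\|$ is constant,
$|\varphi|^2\le C|\dot\varphi|$. Comparing degrees in $t$ shows
$\varphi=O(t^{-1})$, hence $\dot\varphi=O(t^{-2})$. Thus
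\begin{equation}\label{nubound}
\|\nu\|=O(1/t),\qquad \|X\|=O(1/t).
\end{equation}

\noindent
\textbf{(II) Passing to the limit.}
Put $W_k=\{a\in V\mid h_t(a,a)=O(t^k)\}$. By \eqref{nubound} and the inequality
$|q(a,b)|^2\le h_t(a,a)h_t(b,b)$, this filtration is admissible. Choose $Y$ as
above. The metrics $h'_t=h_t(t^{-Y/2}\cdot,t^{-Y/2}\cdot)$ are bounded and
rational in $\sqrt t$. Hence they tend to a semi-definite form $h_\infty$, and
$t\dot h'_t\to0$. By \eqref{flow} and \eqref{nubound},
$$
2t\,\dot h'_t(a,b)=-h_t'(Ya,b)-h'_t(a,Yb)
+O\bigl(h'_t(a,a)^{1/2}\,h'_t(b,b)^{1/2}\bigr).
$$
For $a$ in the kernel of $h_\infty$, the limit of this equation is
$h_\infty(Ya,b)=0$. So the kernel is $Y$-stable. It contains no eigenvector of
$Y$, because a rational function which is $o(t^k)$ is $O(t^{k-1})$. Thus
$h_\infty$ is positive definite. It follows that the $h_t'$-orthogonal
splittings of the filtrations in \eqref{limit} converge. In the limit, $q_\gr$
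polarizes $e^{\nu_\gr}F_\gr$ with Hodge metric $h_\infty$.

\medskip\noindent
\textbf{(III) The strings.}
We now work on $V_\gr$ and omit the index $\gr$. The operator $Y$ is $q$-skew,
preserves $F$ and satisfies $[Y,\nu]=-2\nu$. The form
$q'=q(e^{2\nu}\cdot,\cdot)$ polarizes $F$. Degrees and stars now refer to its
decomposition $\bigoplus V^p$ and its Hodge metric.

Write $Y/2=Z+R$, where $Z$ has degree $0$ and $R$ is a sum of terms of positive
degree. The $q'$-adjoint of $Y/2$ is $2\nu-Y/2$, which has no terms of degree
less than $-1$. So $R$ has degree $1$, and
$$
2\nu=R+Z+Z^*-R^* .
$$
The components of degree $1$ and $0$ of the relation $[Y,\nu]=-2\nu$ are
\begin{equation}\label{triple}
[Z^*,R]=R,\qquad [R,R^*]=Z+Z^*+[Z,Z^*].
\end{equation}
The first equation says $T^*R=0$ for $T=\ad Z-1$. With the second we obtain
$$
\|TR\|^2=\|TR\|^2-\|T^*R\|^2=\tr\bigl([Z^*,Z]\,[R,R^*]\bigr)=-\|[Z,Z^*]\|^2 .
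$$
So $Z$ is normal. Its eigenvalues are those of $Y/2$, which are real, and hence
$Z=Z^*$. Now \eqref{triple} says that $(R,2Z,R^*)$ is an
$\mathfrak{sl}_2$-triple.

Choose an orthonormal basis of $\ker R$ such that each member $v$ lies in some
$V^p$ and satisfies $2Zv=kv$ for some $k$. Then $Yv=kv$. The irreducible module
generated by $v$ has the basis $(R^*)^jv\in V^{p-j}$, $0\le j\le k$, and $V$ is
the orthogonal sum of these modules. They are graded and $\nu$-stable, so they
are also orthogonal for $q'$ and for $q$. The vectors $\nu^jv$, $0\le j\le k$,
arise from the $(R^*)^jv$ by a triangular change of basis, and $\nu^{k+1}v=0$
because $\nu$ is nilpotent. Finally
$$
(-1)^p=q'(v,v)=\frac{2^k}{k!}\,q(\nu^kv,v).
$$
Thus $V_\gr$ is a sum of strings. In particular $\nu_\gr^k$ maps $\Gr^W_k$
bijectively to $\Gr^W_{-k}$ for all $k\ge 0$, so $W$ is the weight filtration.
\end{proof}

\section{TERP-structures and orthonormal frames}\label{c3}

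We recall the definitions from \cite[chapters 3 and 4]{HS}, and then prove the
criterion for polarized pureness which is used in all later chapters.

\begin{definition}\label{defTERP}
A TERP-structure of weight $w\in\dZ$ is a holomorphic vector bundle $H$ on
$\dC$ with
\begin{itemize}
\item a connection $\nabla$ on $\dC^*$ with a pole of order at most two at $0$,
\item a flat real structure $a\mapsto\bar a$ on $H|_{\dC^*}$,
\item a flat, nondegenerate, $(-1)^w$-symmetric bilinear pairing
$P:H_z\times H_{-z}\to\dC$, $z\in\dC^*$, with values in $i^w\dR$ on real
vectors, such that $z^{-w}P$ is holomorphic and nondegenerate at $0$.
\end{itemize}
Let $\tau:H_z\to H_{1/\bar z}$ send $a$ to the radial parallel transport of
$\overline{z^{-w}a}$. Let $\widehat H$ be the extension of $H$ to $\dP^1$ with
germ $\tau\cH_0$ at $\infty$, and put
$\widehat S(a,b)(z)=z^{-w}P\bigl(a(z),(\tau b)(-z)\bigr)$.

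$H$ is polarized pure if $\widehat H$ is trivial and $\widehat S$ is positive
definite on $\Gamma(\dP^1,\widehat H)$. It induces a nilpotent orbit if
$\pi_r^*H$ is polarized pure for all $r\in\dC^*$ with $|r|$ small.
\end{definition}

For $a\in H_z$ and $b\in H_{-z}$ put $\langle a,b\rangle=(-1)^wP(a,\bar b)$.
This pairing is flat, and $\overline{\langle a,b\rangle}=\langle b,a\rangle$.
Up to radial transport we have
$\widehat S(a,b)(z)=\langle a(z),b(-1/\bar z)\rangle$. Hence $\widehat S$ is a
nondegenerate pairing between $\widehat H_z$ and $\widehat H_{-1/\bar z}$ for
every $z\in\dP^1$, with holomorphic values on holomorphic sections. At $0$ this
is the assumption on $z^{-w}P$, and at $\infty$ it follows by symmetry. In
particular $\widehat S$ is constant and hermitian on global sections.

Let $n$ be the rank of $H$. We regard a frame $f=(f_1,\dots,f_n)$ as a map
$\dC^n\to H$. Its Gram matrix $[f]$ is defined by the first of the formulas
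\begin{equation}\label{gram}
[f]_{jk}(z)=\langle f_k(z),f_j(-z)\rangle,\qquad
[fg](z)=g(-z)^*\,[f](z)\,g(z),
\end{equation}
and the second holds for any change of frame $g$. If $\pi_r^*H$ is polarized
pure, an orthonormal basis of global sections gives a holomorphic frame $e_r$
of $H$ on $\dC$ with $[e_r]=1$ on the circle $|z|=|r|$. We call it an
\emph{orthonormal frame}. The next lemma is a stable converse. We write
$\theta=\arg z$.

\begin{lemma}\label{criterion}
There is an $\eps>0$, depending only on $n$, with the following property. Let
$f$ be a continuous frame of $H$ on $|z|\le|r|$, smooth outside $0$, and write
$\partial_{\bar z}f=f\omega$. Suppose that
$$
|r|\,\|\omega\|\le\eps\quad\text{on }0<|z|\le|r|,\qquad
\|[f]-1\|+\|\partial_\theta[f]\|\le\eps\quad\text{on }|z|=|r| .
$$
Then $\pi_r^*H$ is polarized pure.
\end{lemma}

\begin{proof}
After pulling back we may assume $r=1$. On $|z|\ge1$ we trivialize
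$\widehat H$ by the frame which is $\widehat S$-dual to $f$. A global section
$s$ then has coordinates $x$ and $y$, given by
$$
s=fx\quad(|z|\le1),\qquad y_j=\widehat S(s,f_j)\quad(|z|\ge1),
$$
and $y=[f]x$ on the unit circle. The transition matrix $[f]$ is close to $1$,
so $\deg\widehat H=0$. By Riemann--Roch, $\dim\Gamma(\dP^1,\widehat H)\ge n$.

Let $s\ne0$ be a holomorphic global section. Then
$\partial_{\bar z}x=-\omega x$ and
$\partial_{\bar z}y=\bar z^{-2}\,\omega(-1/\bar z)^*y$. Put
$$
\eta=\bigl(1+|z|\,([f](z/|z|)-1)\bigr)x\quad(|z|\le1),
\qquad \eta=y\quad(|z|\ge1).
$$
This function is continuous on $\dP^1$ and piecewise smooth on $\dC^*$, and
$|\partial_{\bar z}\eta|\le C\eps(1+|z|^2)^{-1}\sup|\eta|$. The Cauchy--Pompeiu
formula gives
$$
|\eta(z)-\eta(\infty)|
=\Bigl|\frac1\pi\int_\dC\frac{\partial_{\bar\zeta}\eta(\zeta)}{z-\zeta}\,
d^2\zeta\Bigr|\le C\eps\sup|\eta| ,
$$
since $\int_\dC|z-\zeta|^{-1}(1+|\zeta|^2)^{-1}d^2\zeta$ is bounded in $z$. The
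constants depend only on $n$. For small $\eps$ we conclude that $s$ has no
zero, and that the real number
$$
\widehat S(s,s)=x(-1)^*y(1)=|\eta(\infty)|^2\,(1+O(\eps))
$$
is positive. The evaluation maps $\Gamma(\dP^1,\widehat H)\to\widehat H_z$ are
thus injective, hence bijective, and $\widehat H$ is trivial.
\end{proof}

Taking $f=e_r$ we see that polarized pureness of $\pi_r^*H$ depends only on
$|r|$. From now on $r=e^{-t}$ is real and positive.

\section{Elementary sections and PMHS}\label{c4}

In this chapter $H$ is a regular singular TERP-structure. We recall what it
means that $H$ induces a PMHS. Then we derive from theorem \ref{linear} that
this happens precisely when the principal parts of $H$ induce a nilpotent
orbit.

Let $V$ be the space of multivalued flat sections ($H^\infty$ in \cite{HS}),
with a fixed auxiliary metric. We view sections of $H$ on $\dC^*$ as
multivalued functions with values in $V$. \emph{Estimates for such functions
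are meant for $|\arg z|\le2\pi$.} Let $M=M_se^N$ be the Jordan decomposition of
the monodromy. Put
$$
\nu=\frac{N}{2\pi i},\qquad L(a,b)=P\bigl(a(z),b(e^{\pi i}z)\bigr)
\quad(a,b\in V).
$$
The form $L$ is nondegenerate and $M$-invariant. So $L(\nu a,b)=-L(a,\nu b)$,
and moreover $\overline{\nu a}=-\nu\bar a$.

If $M_sa=e^{-2\pi i\gamma}a$, then $z^{\gamma-\nu}a$ is a single-valued section,
called elementary of order $\Re\gamma$. Regularity means that $\cH_0$ is a
lattice in the space of convergent series of elementary sections with orders
bounded below. In particular, every such series of sufficiently high order lies
in $z\cH_0$. As $z^2\nabla_{\partial_z}$ raises orders by one, \emph{the pole
part of $\nabla$, that is, the action of $z^2\nabla_{\partial_z}$ on
$\cH_0/z\cH_0$, is nilpotent}.

Suppose for the rest of the chapter that the eigenvalues of $M$ lie in $S^1$.
Then $V=\bigoplus_{0<\alpha\le1}V_\alpha$ with
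$V_\alpha=\ker(M_s-e^{-2\pi i\alpha})$. The principal part of a germ is its
term of lowest order. Put
$$
s_p(a)=z^{\alpha+w-1-p-\nu}a\quad(a\in V_\alpha),
$$
and let $F^pV_\alpha$ consist of $0$ and of all $a$ such that $s_p(a)$ is the
principal part of a germ in $\cH_0$. Since $\cH_0$ is stable under $z$ and
$z^2\nabla_{\partial_z}$, the spaces $F^p=\bigoplus F^pV_\alpha$ form a
decreasing filtration with $\nu F^p\subset F^{p-1}$. Let $G$ act on $V_\alpha$
by $\Gamma(\alpha-\nu)$, and put $\widetilde F=G^{-1}F$. Finally define
$$
\begin{array}{lll}
m=w-1,& S(a,b)=-(2\pi i)^wL\bigl(a,\frac1{M-1}b\bigr)
&\text{on }V_{\ne1}=\bigoplus_{\alpha<1}V_\alpha,\\[2mm]
m=w,& S(a,b)=(2\pi i)^wL\bigl(a,\frac N{M-1}b\bigr)&\text{on }V_1 .
\end{array}
$$
On $V_1$ the fraction stands for the power series $N/(e^N-1)$. The form $S$ is
real, nondegenerate and $M$-invariant. It is $(-1)^m$-symmetric because
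$L(a,b)=(-1)^wL(Mb,a)$. Let $W$ be the weight filtration of $\nu$, centered at
$0$ as before.

\begin{definition}[{\cite[chapters 2 and 6]{HS}}]\label{defPMHS}
$H$ induces a PMHS if the eigenvalues of $M$ lie in $S^1$ and
$(\widetilde F,-N,S)$ is a PMHS of weight $m$ on each of $V_{\neq1}$ and $V_1$.
This means:
\begin{enumerate}
\item[(a)] $N\widetilde F^p\subset\widetilde F^{p-1}$ and
$S(\widetilde F^p,\widetilde F^{m+1-p})=0$;
\item[(b)] $\widetilde F$ induces a pure Hodge structure of weight $m+k$ on
$\Gr_k^W$;
\item[(c)] $i^{2p-m-k}S(v,(-N)^k\bar v)>0$ for $k\ge0$ and every nonzero
$v\in\Gr^W_k$ of type $(p,m+k-p)$ which is primitive, i.e.\
$\nu_\gr^{k+1}v=0$.
\end{enumerate}
\end{definition}

\noindent
\textbf{Remark:} In \cite{HS}, $\widetilde F$ and $S$ are defined for arbitrary
monodromy and the condition on the eigenvalues is not imposed. The notion is
the same. Indeed, both objects are invariant under the real automorphism $M_s$.
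In a PMHS, $M_s$ therefore preserves the positive forms in (c), so its
eigenvalues lie in $S^1$.

\medskip
Let $H^{el}$ be the extension of $H|_{\dC^*}$ to $\dC$ which is generated by
the sections $s_p(a)$, $a\in F^pV_\alpha$.

\begin{lemma}\label{principal}
$H^{el}$ is a regular singular TERP-structure. Near $0$ there is an isomorphism
of holomorphic bundles $\Phi:H\to H^{el}$ which, as a function with values in
$GL(V)$, satisfies $\Phi^{\pm1}=1+O(|z|^\delta)$ for some $\delta>0$.
\end{lemma}

\begin{proof}
A basis $v_j\in F^{p_j}V_{\alpha_j}$ of $V$ adapted to $F$ gives a frame
$\sigma^{el}=(s_{p_j}(v_j))$ of $H^{el}$. Choose $\sigma_j\in\cH_0$ with
principal part $\sigma_j^{el}$. By subtracting $\dC[z]$-combinations of the
$\sigma_j$ we can raise the order of any germ until it lies in $z\cH_0$. So
$\sigma=(\sigma_j)$ is a frame of $H$ near $0$. Put
$\Phi=\sigma^{el}\sigma^{-1}$. Dividing $\sigma_j$ and $\sigma^{el}_j$ by the
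same power of $z$ does not change $\Phi$, and turns them into
$z^{-\nu}v_j+O(|z|^{2\delta})$ and $z^{-\nu}v_j$ for some $\delta>0$. As
$z^{\pm\nu}$ is polynomial in $\log z$, the estimate follows.

The pole of $\nabla$ on $H^{el}$ has order at most two because
$\nu F^p\subset F^{p-1}$. The value of $P$ on elementary sections of orders
$\gamma$ and $\gamma'$ is a constant multiple of $z^{\gamma+\gamma'}$. So
$P(\sigma^{el}_j,\sigma_k^{el})$ is zero or the leading term of
$P(\sigma_j,\sigma_k)$, and it lies in $z^w\cO$. Since $\det\Phi\to1$, the
matrices of $z^{-w}P$ in the two frames have the same determinant at $0$.
\end{proof}

\begin{proposition}\label{elementary}
$H^{el}$ induces a nilpotent orbit if and only if $H$ induces a PMHS.
\end{proposition}

\begin{proof}
\textbf{(I) The hermitian form.}
For $b\in V_\alpha$ put $q(a,b)=L(a,e^{\pi i(1-\alpha-\nu)}\bar b)$. The
spaces $V_\alpha$ are $q$-orthogonal and $\nu$ is $q$-selfadjoint. Inserting
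the definitions gives
\begin{equation}\label{hermitian}
\bigl\langle s_p(a)(z),s_{p'}(b)(-z)\bigr\rangle
=(-1)^{p'}z^{p'-p}\,q(a,b)\qquad(|z|=1).
\end{equation}
In particular $q$ is hermitian. We claim that $H^{el}$ is polarized pure if and
only if $q$ polarizes $F$ on each $V_\alpha$.

If $q$ polarizes $F$, let the $v_j$ run through orthonormal bases of the spaces
$V_\alpha^p$. Then $[\sigma^{el}]=1$ on the unit circle, and lemma
\ref{criterion} applies. Conversely, let $H^{el}$ be polarized pure, and put
$V_\alpha^p=F^pV_\alpha\cap(F^{p+1})^\perp$. For $a\in V_\alpha^p$ and
$b\in F^{p'}$ the function \eqref{hermitian} is holomorphic at $\infty$. So
$s_p(a)$ has holomorphic coordinates in the frame dual to $\sigma^{el}$, and it
is a global section. Thus $(-1)^pq(a,a)>0$ for $a\neq0$. In particular
$V_\alpha^p\cap F^{p+1}=0$. As $V^p_\alpha$ has codimension at most
$\dim F^{p+1}V_\alpha$ in $F^pV_\alpha$, the claim follows.

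The section $s_p(a)(rz)$ is a constant multiple of $s_p(e^{t\nu}a)(z)$. So
passing to $\pi_r^*H^{el}$ replaces $F$ by $e^{t\nu}F$. By theorem
\ref{linear}, $H^{el}$ induces a nilpotent orbit if and only if each
$(V_\alpha)_\gr$ is a sum of strings.

\medskip\noindent
\textbf{(II) Comparison with $S$.}
Let $a\in V_\alpha$ and $b\in V_\beta=\overline{V_\alpha}$, so that
$\alpha+\beta=m-w+2$. Euler's reflection formula shows that on $V_\beta$ the
operator $\Gamma(\alpha+\nu)\Gamma(\beta-\nu)e^{\pi i(1-\alpha-\nu)}$ equals
$2\pi i/(1-M)$ if $\alpha<1$, and $N/(M-1)$ if $\alpha=1$. Therefore
\begin{equation}\label{gamma}
L\bigl(Ga,e^{\pi i(1-\alpha-\nu)}Gb\bigr)=(2\pi i)^{-m}S(a,b).
\end{equation}
This has two consequences. The first is
$$
P\bigl(s_p(Ga),s_{p'}(Gb)\bigr)
=(-1)^{m-p'}(2\pi i)^{-m}z^{w+m-p-p'}S(a,b).
$$
Since $z^{-w}P$ is holomorphic on $H^{el}$, we get
$S(\widetilde F^p,\widetilde F^{m+1-p})=0$, and so (a) always holds. Since it is
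nondegenerate at $0$, we get $\dim\Gr_F^p=\dim\Gr_F^{m-p}$ on each of
$V_{\ne1}$ and $V_1$.

Secondly, $G$ acts on $(V_\alpha)_\gr$ by the positive number $\Gamma(\alpha)$.
So $\widetilde F_\gr=F_\gr$, and on $(V_\alpha)_\gr$ the form $q_\gr(a,b)$ is a
positive multiple of $i^{-m}S_\gr(a,\bar b)$. By (a) and the equality of
dimensions,
\begin{equation}\label{conjugate}
\overline{F_\gr^{m+1-p}}=(F_\gr^p)^{\perp}\quad\text{with respect to }q_\gr .
\end{equation}
Moreover, for $v\in\Gr_k^WV_\alpha$ the number $(-1)^pq_\gr(\nu_\gr^kv,v)$ is a
positive multiple of the expression in (c).

\medskip\noindent
\textbf{(III) Strings and PMHS.}
Assume (b) and (c). The real operators $M_s$ and $N$ are compatible with the
Hodge decompositions, $N$ being of type $(-1,-1)$. By (a), vectors of different
types in $\Gr_k^W$ are orthogonal for $q_\gr(\nu_\gr^k\cdot,\cdot)$. So the
primitive part of each $\Gr^W_kV_\alpha$ has an orthogonal basis of vectors of
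pure type. By (c) these vectors generate strings, and by the Lefschetz
decomposition $(V_\alpha)_\gr$ is their sum.

Conversely, let each $(V_\alpha)_\gr$ be a sum of strings. A basis vector of
level $p'$ in $\Gr_k^W$ pairs nontrivially with exactly one basis vector, which
has level $p'-k$. By \eqref{conjugate}, the space
$\overline{F_\gr^{m+k+1-p}}\cap\Gr_k^W$ is therefore spanned by the basis
vectors of level less than $p$. This proves (b), and shows that the basis
vectors of level $p$ in $\Gr_k^W$ have type $(p,m+k-p)$. The primitive parts
are spanned by the generators of the strings, so (c) holds as well.
\end{proof}

\section{Regular singular nilpotent orbits}\label{c5}

We come to the estimate which replaces the theory of tame harmonic bundles. The
first part of theorem \ref{main} follows from it in a few lines.

\begin{proposition}\label{growth}
Let $H$ be a regular singular TERP-structure which induces a nilpotent orbit.
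Then the eigenvalues of $M$ lie in $S^1$. For small $r$ there are orthonormal
frames $e_r$ which, as maps $\dC^n\to V$, satisfy
\begin{align}
\|e_r(z)^{\pm1}\|&\le|\log r|^C&&\text{for }r/2\le|z|\le2r,\label{annulus}\\
\|e_r(z)^{\pm1}\|&\le|z|^{-C}&&\text{for }0<|z|\le2r.\label{disc}
\end{align}
\end{proposition}

\begin{proof}
\textbf{(I) The differential equations.}
Let $\pi_r^*H$ be polarized pure for $t\ge t_0$, and fix a holomorphic frame
$\sigma$ of $H$. The loop $[\sigma](rz)$, $|z|=1$, is a transition matrix of
the trivial bundle $\widehat{\pi_r^*H}$. The normalized Birkhoff factors of
such a loop depend smoothly on it \cite[(8.1.2)]{PS}, so we can choose $e_r$
smoothly in $t$. Put $E(t,z)=e_r(rz)$, and define matrices $\cA$ and $\cB$,
holomorphic in $z\in\dC^*$, by
$$
z\partial_zE=E\cA,\qquad \partial_tE=E\cB .
$$
At $z=0$ the matrix $\cA$ has at most a simple pole. Its residue $U$ represents
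the pole part of $\pi_r^*H$, so it is nilpotent. The sum $\cA+\cB$ has no pole,
because $z\partial_z+\partial_t$ annihilates $\sigma(rz)$.

Now differentiate the identity $[E]=1$ on $|z|=1$ with respect to $\theta$ and
$t$. As the pairing is flat, we obtain $\cA(z)=\cA(-z)^*$ and
$\cB(z)=-\cB(-z)^*$ on $|z|=1$. So only the powers $z^{-1},1,z$ occur. The
constant term of $\cB$ is skew-hermitian, and we remove it by a unitary change
of frame depending on $t$. Then
$$
\cA=z^{-1}U-Q-zU^*,\qquad \cB=-z^{-1}U-zU^*,\qquad Q=Q^*.
$$
The compatibility condition $\dot\cA=z\partial_z\cB+[\cA,\cB]$ reads
\begin{equation}\label{ttstar}
\dot U=U+[Q,U],\qquad \dot Q=2[U,U^*].
\end{equation}

\noindent
\textbf{(II) Decay of $U$.}
Put $\varphi=\|U\|^2$. Since $1+\ad Q$ is selfadjoint, \eqref{ttstar} gives
$$
\ddot\varphi=4\|\dot U\|^2+4\|[U,U^*]\|^2\ \ge\ c\,\varphi^2 .
$$
The inequality holds because the nilpotent matrices of norm one form a compact
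set which contains no normal matrix. On an interval $(t_0,t_1)$, the function
$$
\rho(t)=\frac6c\Bigl(\frac1{(t-t_0)^{2}}+\frac1{(t_1-t)^{2}}\Bigr)
$$
satisfies $\ddot\rho\le c\rho^2$ and tends to infinity at both ends. At a
positive maximum of $\varphi-\rho$ we would have
$0\ge\ddot\varphi-\ddot\rho\ge c(\varphi^2-\rho^2)>0$. Hence $\varphi\le\rho$,
and $t_1\to\infty$ yields $\|U\|=O(1/t)$.

\medskip\noindent
\textbf{(III) Consequences.}
For $\frac12\le|z|\le2$ and large $t$ we now have $\|\cB\|\le C/t$. Integrating
$\partial_tE=E\cB$ and $\partial_tE^{-1}=-\cB E^{-1}$ gives \eqref{annulus}.

By regularity, $\|\sigma^{\pm1}\|\le|z|^{-C}$ near $0$. The matrices
$(\sigma^{-1}e_r)^{\pm1}$ are holomorphic on $|z|\le2r$. They are bounded by
$r^{-C}$ on the boundary, and hence on the whole disc. This gives \eqref{disc}.

Finally let $Ma=\lambda a$ with $a\ne0$. The coordinate vector
$x(\theta)=E(t,e^{i\theta})^{-1}a$ satisfies $\partial_\theta x=-i\cA x$ and
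$x(2\pi)=\lambda x(0)$. The hermitian part of $-i\cA$ has norm at most
$2\|U\|$. So $\bigl|\log|\lambda|\bigr|\le4\pi\|U\|$ for all large $t$, and
$|\lambda|=1$.
\end{proof}

\begin{theorem}\label{regular}
A regular singular TERP-structure $H$ induces a nilpotent orbit if and only if
it induces a PMHS.
\end{theorem}

\begin{proof}
Under either condition the eigenvalues of $M$ lie in $S^1$. By proposition
\ref{elementary} we have to show that $H$ induces a nilpotent orbit if and only
if $H^{el}$ does.

Suppose that $H$ does. Take $e_r$ from proposition \ref{growth} and $\Phi$ from
lemma \ref{principal}. Then $\Phi e_r$ is a holomorphic frame of $H^{el}$ on
$|z|\le2r$. Outside $0$ it equals $e_rg$, where
$$
g=e_r^{-1}\Phi e_r=1+O\bigl(r^\delta|\log r|^C\bigr)
\qquad\text{on }r/2\le|z|\le2r .
$$
On $|z|=r$ we have $[\Phi e_r]=g(-z)^*g(z)$, and $\partial_\theta g\to0$ for
$r\to0$ by Cauchy's estimate. Lemma \ref{criterion} shows that $\pi_r^*H^{el}$
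is polarized pure for small $r$. For the converse, exchange $H$ and $H^{el}$
and use $\Phi^{-1}$.
\end{proof}

\section{Stokes structure and mixed TERP-structures}\label{c6}

It remains to treat irregular poles. We first recall the classical facts on
which the definition of a mixed TERP-structure is based. References are
\cite{Ma} and \cite[chapter II]{Sa}.

Let $u_1,\dots,u_l$ be the distinct eigenvalues of the pole part of a
TERP-structure $H$. The lattice $\cH_0\otimes\dC[[z]]$ with its connection
splits according to these eigenvalues. One says that $H$ \emph{requires no
ramification} if the splitting has the form
\begin{equation}\label{formal}
\bigoplus_{j=1}^l e^{-u_j/z}\,(\cH_j)_0\otimes\dC[[z]]\ \cong\
\cH_0\otimes\dC[[z]]
\end{equation}
with regular singular bundles $H_j$. There are no nonzero formal flat maps
between summands with different $u_j$, and formal flat maps between regular
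singular bundles converge. So $P$ corresponds to a sum of pairings on the
$H_j$. Put $H^{reg}=\bigoplus H_j$, and let $\sigma$ be a holomorphic frame of
$H^{reg}$ composed of frames of the $H_j$. Let $u$ be the diagonal matrix which
is $u_j$ on the $j$-th block.

Fix $\xi\in S^1$ with $\Re((u_j-u_k)/\xi)\ne0$ for $j\neq k$. Let $I$ be a
narrow open sector around $\xi$ on which $|\Re((u_j-u_k)/z)|\ge c/|z|$ for
$j\ne k$. The two opposite sectors
$$
I_\pm=I\cup(-I)\cup\{z\in\dC^*\mid\pm\Im(z/\xi)<0\}
$$
cover $\dC^*$ and intersect in $I\cup(-I)$. By the theorem of Hukuhara and
Turrittin, in the form given in \cite[sections 3 to 5]{Ma}, there are unique
flat isomorphisms $\psi_\pm:H^{reg}\to H$ over $I_\pm$ such that the frames
$\psi_\pm\sigma e^{-u/z}$ have at $0$ the asymptotic expansion given by
\eqref{formal}. We need two consequences.
\begin{enumerate}
\item[(i)] $P(\psi_+a,\psi_-b)=P(a,b)$ for $a\in H^{reg}_z$,
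$b\in H^{reg}_{-z}$ and $z\in I_+$. Indeed, the inverse of the $P$-adjoint of
$\psi_-$ has the property which characterizes $\psi_+$.
\item[(ii)] On $I$ and on $-I$ write $\psi_+^{-1}\psi_-=1+J$. Then $J$ is flat,
and its block $J_{jk}:H_k\to H_j$ vanishes unless $\Re((u_j-u_k)/z)<0$ on that
sector. Indeed, $e^{u/z}\sigma^{-1}J\sigma e^{-u/z}$ has asymptotic expansion
zero, while $\sigma^{\pm1}$ has moderate growth.
\end{enumerate}

Real structure and Stokes structure are called \emph{compatible} if all
subbundles $\psi_\pm(H_j)$ are stable under conjugation. In that case
$\psi_\pm$ pulls the conjugation back to a block diagonal conjugation
$\kappa_\pm$ of $H^{reg}$ over $I_\pm$. On the overlap we have
$\kappa_+(1+J)=(1+J)\kappa_-$, and the diagonal blocks of this equation give
$\kappa_+=\kappa_-$. So the $H_j$ become TERP-structures, and both $\psi_\pm$
are real.

\begin{definition}[{\cite[definition 9.1]{HS}}]\label{defMixed}
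$H$ is mixed if it requires no ramification, its real structure and Stokes
structure are compatible, and each $H_j$ induces a PMHS.
\end{definition}

A regular singular $H$ equals $H^{reg}$, so theorem \ref{regular} is the first
part of theorem \ref{main}.

\begin{proof}[Proof of the second part of theorem \ref{main}]
Let $H$ be mixed. By theorem \ref{regular} each $H_j$ induces a nilpotent
orbit. The frames which proposition \ref{growth} provides for the $H_j$ form an
orthonormal frame $e_r$ of $H^{reg}$ satisfying \eqref{disc}. Define
holomorphic frames of $H$ on $I_\pm$ by
$$
f_\pm=\psi_\pm e_rD,\qquad D(z)=\exp\bigl(-u/z-\bar uz/r^2\bigr).
$$
The matrix $\sigma^{-1}e_r$ is holomorphic and commutes with $u$. So $f_+$ and
$f_-$ tend to the same basis of the fibre of $H$ at $0$, uniformly on closed
subsectors. On $|z|=r$ we have $D(-z)^*D(z)=1$. By (i) and the reality of
$\psi_\pm$, it follows that
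\begin{equation}\label{dual}
\bigl\langle f_{\pm,k}(z),f_{\mp,j}(-z)\bigr\rangle=\delta_{jk}
\qquad(z\in I_\pm,\ |z|=r).
\end{equation}

On $\pm I$ we have $f_-=f_+(1+K)$ with $K=D^{-1}e_r^{-1}Je_rD$. Conjugation by
$D$ multiplies the block $(j,k)$ by a number of absolute value
$$
\exp\Bigl(\bigl(1+|z|^2/r^2\bigr)\,\Re\frac{u_j-u_k}{z}\Bigr).
$$
So (ii) and \eqref{disc} give
\begin{equation}\label{small}
\|K\|\le|z|^{-C}e^{-c/|z|}\qquad(z\in\pm I,\ |z|\le2r).
\end{equation}

Choose a smooth function $\chi$ of $\arg z$ with values in $[0,1]$, equal to
$0$ near $I_+\setminus I_-$ and to $1$ near $I_-\setminus I_+$. Put
$f=(1-\chi)f_++\chi f_-$. On $\pm I$ this is
\begin{equation}\label{glue}
f=f_+(1+\chi K)=f_-(1+K)^{-1}(1+\chi K).
\end{equation}
For small $r$, therefore, $f$ is a continuous frame of $H$ on $|z|\le r$,
smooth outside $0$.

There is a closed subsector $I'\subset I$ such that outside $\pm I'$ we have
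$\omega=0$ and, by \eqref{dual}, $[f]=1$ on $|z|=r$. On $\pm I'$ we have
$$
\omega=(1+\chi K)^{-1}K\,\partial_{\bar z}\chi,\qquad
|\partial_{\bar z}\chi|\le C/|z| .
$$
By \eqref{small}, $\omega$ tends to $0$ uniformly on $|z|\le r$ as $r\to0$. By
\eqref{small} and Cauchy's estimate, so do $K$ and $\partial_\theta K$ on the
arcs $|z|=r$ in $\pm I'$. To compute $[f]$ on these arcs, use the first
expression in \eqref{glue} at $z$ and the second at $-z$. Then \eqref{dual}
shows that $[f]\to1$ and $\partial_\theta[f]\to0$ uniformly. By lemma
\ref{criterion}, $\pi_r^*H$ is polarized pure for all small $r$.
\end{proof}

\begin{thebibliography}{Moc11}

\bibitem[CK89]{CK}
E.~Cattani and A.~Kaplan, \emph{Degenerating variations of Hodge structure},
Ast\'erisque \textbf{179--180} (1989), 67--96.

\bibitem[CKS86]{CKS}
E.~Cattani, A.~Kaplan, and W.~Schmid, \emph{Degeneration of Hodge structures},
Ann. of Math. (2) \textbf{123} (1986), 457--535.

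\bibitem[CV91]{CV}
S.~Cecotti and C.~Vafa, \emph{Topological--anti-topological fusion},
Nuclear Phys. B \textbf{367} (1991), 359--461.

\bibitem[Dub93]{Du}
B.~Dubrovin, \emph{Geometry and integrability of topological-antitopological
fusion}, Comm. Math. Phys. \textbf{152} (1993), 539--564.

\bibitem[Her03]{He}
C.~Hertling, \emph{$tt^*$ geometry, Frobenius manifolds, their connections, and
the construction for singularities}, J. Reine Angew. Math. \textbf{555} (2003),
77--161.

\bibitem[HS07]{HS}
C.~Hertling and C.~Sevenheck, \emph{Nilpotent orbits of a generalization of
Hodge structures}, J. Reine Angew. Math. \textbf{609} (2007), 23--80,
arXiv:math/0603564.

\bibitem[Iri09]{Ir}
H.~Iritani, \emph{$tt^*$-geometry in quantum cohomology}, arXiv:0906.1307,
2009.

\bibitem[Mal83]{Ma}
B.~Malgrange, \emph{La classification des connexions irr\'eguli\`eres \`a une
variable}, Mathematics and physics (Paris, 1979/1982), Progr. Math., vol.~37,
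Birkh\"auser, Boston, 1983, pp.~381--399.

\bibitem[Moc07]{Mo1}
T.~Mochizuki, \emph{Asymptotic behaviour of tame harmonic bundles and an
application to pure twistor $D$-modules, Part 1}, Mem. Amer. Math. Soc.
\textbf{185} (2007), no.~869.

\bibitem[Moc11]{Mo2}
T.~Mochizuki, \emph{Asymptotic behaviour of variation of pure polarized TERP
structure}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 419--534.

\bibitem[PS86]{PS}
A.~Pressley and G.~Segal, \emph{Loop groups}, Oxford University Press, 1986.

\bibitem[Sab02]{Sa}
C.~Sabbah, \emph{D\'eformations isomonodromiques et vari\'et\'es de Frobenius},
EDP Sciences, Les Ulis, 2002.

\bibitem[Sch73]{Sch}
W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period
mapping}, Invent. Math. \textbf{22} (1973), 211--319.

\bibitem[Sim90]{Si}
C.~Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc.
\textbf{3} (1990), 713--770.

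\bibitem[SS22]{SS}
C.~Sabbah and C.~Schnell, \emph{Degenerating complex variations of Hodge
structure in dimension one}, arXiv:2206.08166, 2022.

\end{thebibliography}

\end{document}
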